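\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
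\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[Local model of level $\Gamma_1(p)$]
{The local model of Hilbert--Siegel schemes of level $\Gamma_1(p)$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's local model theorem for Hilbert--Siegel
schemes of level $\Gamma_1(p)$, for every prime $p$ unramified in the
totally real field. The equivariant cotangent complex is replaced by two
presentations of one module, whose Fitting ideal identifies the Raynaud
parameters with determinants on the Iwahori local model. A complement shows
that the diagram can be constructed even without knowing that the Iwahori
model is flat.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article reproves a theorem of S.~Liu \cite{L} on the bad reduction of
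Hilbert--Siegel varieties. Its point is that an ordinary module, the
cotangent space of a finite group scheme at the origin, already carries the
information that the theorem needs.

A local model describes the singularities of an integral model by linear
algebra. At Iwahori level such models are due to de Jong \cite{dJ} and
Rapoport--Zink \cite{RZ}, and G\"ortz \cite{G} proved their flatness in the
symplectic case. At level $\Gamma_1(p)$, integral models were studied by
Pappas \cite{P}, Haines--Rapoport \cite{HR}, Shadrach \cite{Sh} and
Haines--Stroh \cite{HS}. Liu extended the construction of Haines--Stroh from
$\QQ$ to a totally real field $F$.

The Iwahori scheme $Y_0$ carries a chain of isogenies
$A_0\to\dots\to A_g$ with $\OF$-action. The scheme $Y_1$ over it classifies
compatible generators of the kernels and of their Cartier duals. The scheme
$M_1^+$ is obtained from the Iwahori local model $M_0$ by extracting roots of
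certain determinants. Definitions \ref{Y1} and \ref{M1} give the equations.

\begin{theo}[Liu]\label{main}
Let $F$ be totally real of degree $n$, let $g\geq1$, and let $p$ be a prime
unramified in $F$. There is a diagram of $\Zq$-schemes
\[
Y_1\xleftarrow{\ \pi'\ }Z_1^+\xrightarrow{\ f'\ }M_1^+
\]
with $\pi'$ smooth and surjective and $f'$ smooth. Moreover
$\dim M_1^+=\dim Y_1+ng$.
\end{theo}

Here $\Fq$ is any finite field containing the residue fields of $F$ above
$p$, and $\Zq=W(\Fq)$. We allow $p=2$ and unequal residue degrees.

Let us describe the proof for $p$ inert. Let $B\to B'$ be one of the
isogenies and $H$ its kernel. The equations of $Y_1$ involve the Raynaud
parameters $(a_k,b_k)$ of $H$. Those of $M_1^+$ involve determinants
$(d_k,d_k^\vee)$, where $d_k$ is the determinant of
$\omega_{B'}\to\omega_B$ on the $k$-th eigenspace of $\OF$. One has to match
the two pairs, although the first is indexed by characters of $\Fq^\times$
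and the second by embeddings of $\OF$. Liu relates the two indexings on the
co-Lie complex of $H$, by rebuilding Illusie's ring-equivariant theory on the
Zariski site. He then takes Knudsen--Mumford determinants, for the isogeny
and for its dual.

We use only the module $\omega_H$. It is killed by $p$, and modulo $p$ the
two indexings coincide. Its $k$-th component is therefore presented both by
$a_k$ and by a square matrix of determinant $d_k$, so $a_k$ and $d_k$ generate
the same ideal. Both $a_kb_k$ and $d_kd_k^\vee$ equal a fixed element of
$p\Zq^\times$. As $Y_0$ is flat, the comparison of $b_k$ with $d_k^\vee$
follows by division.

The use of Fitting ideals here has clear antecedents. The Fitting ideal of
$\omega_H$ defines Fargues's degree \cite{F}, which inspired \cite{HS}. Its
eigencomponents give the partial degrees used over valuation rings, for
instance in \cite[\S4.7]{T} and \cite[\S7.2]{Bi}. For groups of order $p$,
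Marazza \cite{M} describes the line bundles on the local model through these
ideals. The closest recent work is that of Pappas--Rapoport \cite{PR}. For odd
$p$ they treat a much larger class of PEL varieties, using a divisor theorem
for local models, toric Lang covers, root stacks, and Raynaud groups over flat
bases. Our account of \cite{PR} rests on its introduction. Its \S7 may well
contain a form of Proposition \ref{fitting}, for which we claim no priority.
The schemes $Y_1$, $M_1^+$, $Z_1^+$ and the torus isogeny in \S5.2 are Liu's.

What we offer is a complete proof from three classical results, all of which
are also used in \cite{L}: Raynaud's classification, the Iwahori diagram, and
the flatness of $M_0$. It uses no cotangent complex, determinant of complexes,
dual isogeny, normality theorem or toric geometry. Flatness is the deepest of
the three inputs, and both \cite{L} and \cite{PR} work over a flat model. We
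show at the end that the diagram does not depend on it either.

Sections 2 and 3 contain the definitions and the quoted results. The proof
occupies \S4 and \S5.2. We take $p$ inert throughout, except in \S5.3, which
treats the general case. Section 6, on removing flatness, is not needed for
Theorem \ref{main}.

\section{Hilbert--Siegel schemes of level $\Gamma_0(p)$}

\subsection{The scheme $Y_0$}
Let $p$ be inert in $F$, put $q=p^n$, and identify $\OF/p$ with $\Fq$. All
schemes are over $\Zq$. For $k\in\ZZ/n$ let $\sigma_k:\OF\to\Zq$ be the ring
homomorphism lifting $\xi\mapsto\bar\xi^{\,p^k}$. The $\sigma_k$ identify
$\OF\otimes\Zq$ with $\Zq^n$; let $e_k$ be the corresponding idempotents.
Every $\OF\otimes\OO_S$-module $V$ is the direct sum of the $e_kV$, and $\OF$
acts on $e_kV$ through $\sigma_k$. For a group scheme $G$ we write $\omega_G$
for the conormal sheaf of its unit section.

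Fix a sufficiently small level $K^p$ away from $p$, for the group of
symplectic similitudes of $F^{2g}$ with rational multiplier.

\begin{defi}\label{Y0}
The scheme $Y_0$ classifies, up to prime-to-$p$ isogeny, the following data
over a scheme $S$:
\begin{itemize}
\item[--] an abelian scheme $A$ of dimension $ng$ with an action of
$\OF\otimes\ZZ_{(p)}$, a compatible prime-to-$p$ polarization taken up to a
scalar in $\ZZ_{(p)}^\times$, and a $K^p$-level structure;
\item[--] a flag $0=H_0\subset H_1\subset\dots\subset H_g\subset A[p]$ of
$\OF$-stable finite locally free subgroups, with $H_i$ of rank $q^i$ and $H_g$
isotropic.
\end{itemize}
Each $\omega_{A/H_i}$ is required to be locally free over $\OF\otimes\OO_S$.
\end{defi}

This scheme is quasi-projective \cite[Ch.~6]{RZ}. Its generic fibre is a
Hilbert--Siegel variety, of pure dimension $ng(g+1)/2$. We fix a universal
object\footnote{Some order of index prime to $p$ in $\OF$ acts on it by true
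endomorphisms. This order has the same $p$-adic completion as $\OF$, and we do
not distinguish between the two.} and put
\[
A_i=A/H_i,\qquad K_i=H_i/H_{i-1}=\ker(A_{i-1}\to A_i).
\]
Each $e_k\omega_{A_i}$ is locally free of rank $g$.

\subsection{The local model $M_0$}
Let $w\in p\Zq^\times$ be the constant of Theorem \ref{raynaud} below. Give
$\Zq^{2g}$ the standard symplectic form, which pairs the basis vectors of
indices $j$ and $2g+1-j$. For $1\le i\le g$ put
$\alpha_i=\diag(1,\dots,w,\dots,1)$, with $w$ in position $i$.

\begin{defi}
The projective scheme $M_0$ classifies families of rank $g$ subbundles
$W_{i,k}\subset\OO_S^{2g}$, for $0\le i\le g$ and $k\in\ZZ/n$, such that
$\alpha_i(W_{i,k})\subset W_{i-1,k}$ and such that $W_{0,k}$ and $W_{g,k}$ are
isotropic.
\end{defi}

The usual definition has $p$ in place of $w$. One passes from it to ours by
multiplying the first $i$ coordinates of the $i$-th module by the unit $p/w$;
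for $i=0$ and $i=g$ this is a symplectic similitude. Thus $M_0$ is a product
of $n$ Siegel local models of Iwahori level. Its generic fibre is a product of
$n$ Lagrangian Grassmannians, of dimension $ng(g+1)/2$. We quote two results.

\begin{theo}[{\cite{dJ}, \cite[Ch.~3 and 6]{RZ}; see also \cite[\S6]{H}}]
\label{iwahori}
Let $Z_0$ be the $Y_0$-scheme of isomorphisms from the polarized chain
$\mathcal H^1_{\mathrm{dR}}(A_\bullet)$ to the standard chain. The projection
$\pi:Z_0\to Y_0$ is a torsor under a smooth group scheme, and the morphism
$f:Z_0\to M_0$ given by the Hodge filtration is smooth.
\end{theo}

By the definition of $f$, we have on $Z_0$ an identification of maps
\begin{equation}\label{hodge}
\pi^*\bigl(e_k\omega_{A_i}\to e_k\omega_{A_{i-1}}\bigr)
= f^*\bigl(W_{i,k}\xrightarrow{\alpha_i}W_{i-1,k}\bigr).
\end{equation}

\begin{theo}[G\"ortz \cite{G}]\label{flat}
The scheme $M_0$ is flat over $\Zq$.
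\end{theo}

By Theorem \ref{iwahori}, the schemes $Z_0$ and $Y_0$ are then flat as well.

\section{Hilbert--Siegel schemes of level $\Gamma_1(p)$}

\subsection{Raynaud's theory}
Let $\chi:\Fq\to\Zq$ be the Teichm\"uller lift. Let $H/S$ be an $\Fq$-vector
space scheme, finite locally free of rank $q$, with augmentation ideal $\JJ$.
Since $q-1$ is invertible, $\JJ$ is the direct sum of its eigensheaves
$\JJ_{\chi^m}$ under $\Fq^\times$, for $m\in\ZZ/(q-1)$. We call $H$ a
\emph{Raynaud group} if they all have rank one. In that case put
\[
\LL_k=\JJ_{\chi^{p^k}},\qquad \NN_k=\LL_{k-1}^{-p}\otimes\LL_k
\qquad(k\in\ZZ/n).
\]
Multiplication and comultiplication give maps $a_k:\LL_{k-1}^p\to\LL_k$ and
$b_k:\LL_k\to\LL_{k-1}^p$. We view them as sections of $\NN_k$ and
$\NN_k^{-1}$.

\begin{theo}[Raynaud {\cite[Th\'eor\`eme 1.4.1 and \S1.5]{R}}]\label{raynaud}
There is a constant $w\in p\Zq^\times$ such that
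$H\mapsto(\LL_k,a_k,b_k)_k$ is a bijection from isomorphism classes of Raynaud
groups over $S$ to isomorphism classes of such systems satisfying $a_kb_k=w$
for all $k$. If $z_k$ is a basis of $\LL_k$ for each $k$, so that the $a_k$
become functions, then
\begin{equation}\label{pres}
\OO_H=\OO_S[z_0,\dots,z_{n-1}]/(z_{k-1}^p-a_kz_k)_{k\in\ZZ/n}.
\end{equation}
The Cartier dual $H^\vee$ corresponds to $(\LL_k^{-1},b_k,a_k)_k$.
\end{theo}

For a family of sections of line bundles $(\gamma_k)_{k\in\ZZ/n}$, write
\[
\Nm(\gamma_\bullet)
=\gamma_0\,\gamma_{n-1}^{p}\cdots\gamma_1^{p^{n-1}}.
\]
Then $\Nm(a_\bullet)$ is a section of $\LL_0^{1-q}$. A \emph{generator} of $H$
is a section $x$ of $\LL_0^{-1}$ with $x^{q-1}=\Nm(a_\bullet)$. A generator of
$H^\vee$ is thus a section $y$ of $\LL_0$ with $y^{q-1}=\Nm(b_\bullet)$, and
$xy$ is a function on $S$.

\subsection{The scheme $Y_1$}

\begin{lemm}\label{israynaud}
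Each $K_i$ is a Raynaud group over $Y_0$.
\end{lemm}

\begin{proof}
The eigensheaves are direct summands of a vector bundle, so their ranks are
locally constant. As $Y_0$ is flat, it suffices to compute them at geometric
points of characteristic $0$. There $K_i$ is the constant group $\Fq$, and
$\JJ$ is the regular representation of $\Fq^\times$.
\end{proof}

We write $\LL_{i,k}$, $\NN_{i,k}$, $a_{i,k}$, $b_{i,k}$ for the data attached
to $K_i$.

\begin{defi}[\cite{L}]\label{Y1}
The $Y_0$-scheme $Y_1$ classifies sections $x_i$ of $\LL_{i,0}^{-1}$ and $y_i$
of $\LL_{i,0}$, for $1\le i\le g$, such that
\[
x_i^{q-1}=\Nm(a_{i,\bullet}),\qquad y_i^{q-1}=\Nm(b_{i,\bullet}),\qquad
x_1y_1=\dots=x_gy_g.
\]
\end{defi}

\section{Co-Lie modules}

\subsection{A lemma}
Let $H$ be a Raynaud group over a scheme $S$. The ring $\OF$ acts on $H$
through $\Fq$, and hence on $\omega_H=\JJ/\JJ^2$.

\begin{lemm}\label{conormal}
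For every $k$ we have $e_k\omega_H=\coker(a_k:\LL_{k-1}^p\to\LL_k)$.
\end{lemm}

\begin{proof}
Discard the terms of degree at least $2$ in \eqref{pres}. This shows that the
inclusions $\LL_k\subset\JJ$ induce an isomorphism
$\bigoplus_k\coker(a_k)\cong\omega_H$. An element $\xi\in\OF$ acts on $\LL_k$,
hence on $\coker(a_k)$, by the scalar $\chi(\bar\xi)^{p^k}$. This scalar is
congruent to $\sigma_k(\xi)$ modulo $p$, and $p$ kills $\coker(a_k)$ because
$a_kb_k=w$. So $\OF$ acts on $\coker(a_k)$ through $\sigma_k$.
\end{proof}

\subsection{The Fitting ideal}
If a module is the cokernel of a square matrix, the ideal generated by the
determinant depends only on the module. It is the zeroth Fitting ideal
\cite[\S20.2]{E}.

\begin{prop}\label{fitting}
Let $S$ be flat over $\Zq$. Let $B\to B'$ be an $\OF$-linear homomorphism of
smooth commutative $S$-group schemes whose kernel is the Raynaud group $H$.
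Suppose that $e_k\omega_{B'}$ and $e_k\omega_B$ have the same rank, and let
$d_k$ be the determinant of $e_k\omega_{B'}\to e_k\omega_B$. Then there is a
unique isomorphism
\[
c_k:\NN_k\xrightarrow{\ \sim\ }
(\det e_k\omega_{B'})^{-1}\otimes\det e_k\omega_B
\quad\text{such that}\quad c_k(a_k)=d_k.
\]
\end{prop}

\begin{proof}
The ideal of $H$ in $B$ is generated by the ideal of the unit section of $B'$.
Hence $\omega_{B'}\to\omega_B\to\omega_H\to0$ is an exact sequence of
$\OF\otimes\OO_S$-modules. Applying $e_k$ and Lemma \ref{conormal} gives
\[
\coker(e_k\omega_{B'}\to e_k\omega_B)\cong\coker(a_k).
\]
In local bases, the functions $d_k$ and $a_k$ therefore generate the same
ideal. The function $a_k$ divides $w$, so it is not a zero divisor. It follows
that $d_k$ is the product of $a_k$ and a unique unit. This defines $c_k$
locally, and the local isomorphisms glue by uniqueness.
\end{proof}

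\section{Local model of level $\Gamma_1(p)$}

\subsection{The local models $M_0^+$ and $M_1^+$}
On $M_0$, for $1\le i\le g$ and $k\in\ZZ/n$, put
\[
\DD_{i,k}=(\det W_{i,k})^{-1}\otimes\det W_{i-1,k}.
\]
The matrix $\alpha_i$ induces maps $W_{i,k}\to W_{i-1,k}$ and
$\OO^{2g}/W_{i,k}\to\OO^{2g}/W_{i-1,k}$. Call their determinants $d_{i,k}$ and
$d_{i,k}^\vee$. The first is a section of $\DD_{i,k}$. The second is a section
of $\DD_{i,k}^{-1}$, through the identifications
$\det W\otimes\det(\OO^{2g}/W)=\OO$. (Liu uses the transpose of the second
map, which has the same determinant.) In bases adapted to the subbundles
$\alpha_i$ is block triangular, so
\begin{equation}\label{dd}
d_{i,k}\,d_{i,k}^\vee=\det\alpha_i=w.
\end{equation}

\begin{defi}[\cite{L}]\label{M1}
Let $M_0^+\to M_0$ be the $\Gm^{ng}$-torsor of trivializations
$v_{i,k}:\DD_{i,k}\xrightarrow{\sim}\OO$. On $M_0^+$, regard $d_{i,k}$ and
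$d_{i,k}^\vee$ as functions by means of $v_{i,k}$ and the dual trivialization.
Then $M_1^+\subset\mathbb A^{2g}_{M_0^+}$ is the closed subscheme given, in
coordinates $s_1,\dots,s_g,t_1,\dots,t_g$, by
\[
s_i^{q-1}=\Nm(d_{i,\bullet}),\qquad t_i^{q-1}=\Nm(d^\vee_{i,\bullet}),\qquad
s_1t_1=\dots=s_gt_g.
\]
\end{defi}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{}
We first match the parameters.

\begin{lemm}\label{match}
On $Z_0$ there are isomorphisms
$c_{i,k}:\pi^*\NN_{i,k}\xrightarrow{\sim}f^*\DD_{i,k}$ under which
$a_{i,k}=d_{i,k}$ and $b_{i,k}=d_{i,k}^\vee$.
\end{lemm}

\begin{proof}
Apply Proposition \ref{fitting} to $A_{i-1}\to A_i$ over the flat scheme
$Z_0$. With \eqref{hodge}, this gives $c_{i,k}$ and the first equality. By
\eqref{dd} we then have $a_{i,k}b_{i,k}=w=a_{i,k}d_{i,k}^\vee$, and we may
cancel $a_{i,k}$.
\end{proof}

\subsubsection{}\label{construction}
Let $Z_0^+\to Z_0$ be the $\Gm^{ng}$-torsor of trivializations
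$u_{i,k}:\pi^*\LL_{i,k}\xrightarrow{\sim}\OO$. The formula
\[
v_{i,k}=(u_{i,k-1}^{\otimes(-p)}\otimes u_{i,k})\circ c_{i,k}^{-1}
\]
defines a $Z_0$-morphism $h:Z_0^+\to Z_0\times_{M_0}M_0^+$. A local section of
$Z_0^+\to Z_0$ and its image trivialize the two torsors. In these coordinates
$h$ is the endomorphism $(u_{i,k})\mapsto(u_{i,k-1}^{-p}u_{i,k})$ of
$\Gm^{ng}$. Its matrix of exponents is the identity modulo $p$, hence
invertible over $\Zq$. So $h$ is \'etale. Since $f$ is smooth, the resulting
morphism $f^+:Z_0^+\to M_0^+$ is smooth.

On $Z_0^+$ the $u_{i,k}$ turn $a_{i,k}$ and $b_{i,k}$ into functions. By Lemma
\ref{match} and the choice of $v_{i,k}$, these are the pullbacks under $f^+$
of the functions $d_{i,k}$ and $d_{i,k}^\vee$. Use $u_{i,0}$ to turn $x_i$ and
$y_i$ into coordinates $s_i$ and $t_i$. Definitions \ref{Y1} and \ref{M1} then
cut out the same closed subscheme of $\mathbb A^{2g}_{Z_0^+}$:
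\[
Z_1^+:=Y_1\times_{Y_0}Z_0^+=M_1^+\times_{M_0^+}Z_0^+ .
\]
The projection $\pi':Z_1^+\to Y_1$ is a base change of $Z_0^+\to Z_0\to Y_0$,
so it is smooth and surjective. The projection $f':Z_1^+\to M_1^+$ is a base
change of $f^+$, so it is smooth.

\subsubsection{}
It remains to count dimensions. The morphisms $Y_1\to Y_0$ and
$M_1^+\to M_0^+$ are finite. Their equations are solvable at every geometric
point of characteristic $0$: choose any roots $s_i$, choose $\zeta$ with
$\zeta^{q-1}=w^{1+p+\dots+p^{n-1}}$, and put $t_i=\zeta/s_i$. The generic
fibres of $Y_0$ and $M_0^+$ are dense, so both morphisms are surjective. Hence
\[
\dim Y_1=\dim Y_0,\qquad \dim M_1^+=\dim M_0+ng.
\]
The schemes $Y_0$ and $M_0$ are flat of finite type, with generic fibres of
pure dimension $ng(g+1)/2$. Their special fibres are nonempty. For $M_0$ this
follows from properness. For $Y_0$, take an elliptic curve $E$ over
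$\overline{\mathbb F}_p$ and a subgroup $C$ of order $p$, and put
$A=E\otimes\OF^g$ and $H_i=C\otimes\OF^i$, with the polarization given by the
trace form and any level structure. So both schemes have dimension
$1+ng(g+1)/2$. This proves the theorem for $p$ inert.\qed

\begin{rema}
Liu's comparison isomorphisms also send $a_{i,k}$ to $d_{i,k}$. By the
uniqueness in Proposition \ref{fitting}, our diagram is the same as his. Note
that we divided by $a_{i,k}$ only at Iwahori level. The scheme $Y_1$ itself
need not be flat \cite[Theorem 3.25]{M}.
\end{rema}

\subsection{The general unramified case}
Let $p$ be any prime unramified in $F$. For $\pp\mid p$ let $n_\pp$ be the
residue degree, put $q_\pp=p^{n_\pp}$, and fix an embedding
$\OF/\pp\subset\Fq$. Let $w_\pp$ be Raynaud's constant for $\OF/\pp$. The
homomorphisms $\OF\to\Zq$ are now the lifts $\sigma_{\pp,k}$ of
$\xi\mapsto(\xi\bmod\pp)^{p^k}$, for $k\in\ZZ/n_\pp$. There are $n$ of them,
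with idempotents $e_{\pp,k}$.

The Iwahori moduli problem asks that the $\pp$-part of $H_i$ have rank
$q_\pp^i$. Thus $K_i=\prod_\pp K_{i,\pp}$ with $K_{i,\pp}$ of rank $q_\pp$.
The scheme $M_0$ is again a product of $n$ Siegel local models, and we
normalize the factor $(\pp,k)$ with $w_\pp$. Theorems \ref{iwahori} and
\ref{flat} hold as stated. The proof of Lemma \ref{israynaud} shows that
$K_{i,\pp}$ is a Raynaud group for $\OF/\pp$. The torsor $M_0^+$ trivializes
all $ng$ bundles $\DD_{i,\pp,k}$. The schemes $Y_1$ and $M_1^+$ have one set of
variables for each $\pp$, subject to the equations of Definitions \ref{Y1} and
\ref{M1} with $(n_\pp,q_\pp)$ in place of $(n,q)$.

We have $\omega_{K_i}=\bigoplus_\pp\omega_{K_{i,\pp}}$. The proof of Lemma
\ref{conormal}, applied to each summand, gives
\[
\coker(a_{i,\pp,k})=e_{\pp,k}\,\omega_{K_i}
=\coker(e_{\pp,k}\,\omega_{A_i}\to e_{\pp,k}\,\omega_{A_{i-1}}).
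\]
This equality and $a_{i,\pp,k}b_{i,\pp,k}=w_\pp$ are all that the proof of
Proposition \ref{fitting} needs. Section 5.2 now applies word for word, with
$k$ replaced by $(\pp,k)$, with $k-1$ replaced by $(\pp,k-1)$, and with one
root $\zeta$ for each $\pp$. This completes the proof of Theorem
\ref{main}.\qed

\section{Complement: the diagram without flatness}

Apart from the dimension count, Theorem \ref{flat} served only to prove Lemmas
\ref{israynaud} and \ref{match}. We now prove these two lemmas without it, for
$p$ inert. By \S\ref{construction}, the diagram then rests on Theorems
\ref{iwahori} and \ref{raynaud} alone.

\subsection{The Raynaud condition}
It suffices to check Lemma \ref{israynaud} over an algebraically closed field
$\kappa$. Write $B\to B'$ for $A_{i-1}\to A_i$ and $H$ for its kernel. If $H$
is \'etale, we conclude as before. Otherwise $\kappa$ has characteristic $p$,
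and the $\Fq$-vector space $H(\kappa)$ has fewer than $q$ elements, so $H$ is
connected.

The group $\Fq^\times\subset(\OF\otimes\ZZ_p)^\times$ acts on the completed
local rings $P$ and $P'$ of $B$ and $B'$ at the origin. Its order is prime to
$p$, so $\omega_B$ and $\omega_{B'}$ lift equivariantly to the maximal ideals.
Bases of these two lifts give systems of parameters of the regular ring $P$.
Hence the Koszul complexes $P\otimes\bigwedge^\bullet\omega_B$ and
$P\otimes\bigwedge^\bullet\omega_{B'}$ are equivariant resolutions of $\kappa$
and $\OO_H$. Computing the Euler characteristic of
$\Tor^P_\bullet(\OO_H,\kappa)$ with each of them gives, in the character ring
of $\Fq^\times$,
\[
[\OO_H]\cdot\prod_k(1-\chi^{p^k})^g=\prod_k(1-\chi^{p^k})^g .
\]
As a $\Zq$-valued function, the product vanishes only at $1$. So the character
$[\JJ]=[\OO_H]-1$ is zero away from $1$, and equals $q-1$ at $1$. It is the
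regular character, as required.

\subsection{The parameters}
The idea is to apply Proposition \ref{fitting} over the base of the universal
Raynaud group, which is visibly flat.

\subsubsection{}
Let $H$ be a Raynaud group over any $S$, and fix $k$. Consider an $\OF$-linear
closed embedding of $H$ in a smooth commutative group scheme $G$ such that
$G/H$ is a scheme. Multiplication by $p$ factors as
$G\xrightarrow{\varphi}G/H\xrightarrow{\psi}G$. Put
\[
\Phi=\varphi^*:e_k\omega_{G/H}\to e_k\omega_G,\qquad
\Psi=(w/p)\,\psi^*:e_k\omega_G\to e_k\omega_{G/H},
\]
so that $\Phi\Psi=w$ and $\Psi\Phi=w$. Let
$\DD(G)=(\det e_k\omega_{G/H})^{-1}\otimes\det e_k\omega_G$. When the two
ranks agree, the adjugate of $\Phi$ is a map
$\adj\Phi:e_k\omega_G\to e_k\omega_{G/H}\otimes\DD(G)$. Call the embedding
\emph{good} if the ranks agree and there is an isomorphism $\NN_k\cong\DD(G)$
under which
\begin{equation}\label{good}
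\det\Phi=a_k,\qquad \Psi=b_k\adj\Phi .
\end{equation}

\begin{prop}\label{anybase}
Every $\OF$-linear closed embedding of $H$ in an abelian scheme $B$ is good.
\end{prop}

\begin{proof}
We first construct one good embedding. Cartier duality embeds $H$ in the
smooth affine group $T=\Res_{H^\vee/S}\Gm$, as in B\'egueri's resolution
\cite{Be}. So $H$ embeds $\OF$-linearly in $G(H)=\Hom_\ZZ(\OF,T)$. This
construction commutes with base change and with isomorphisms of $H$.

If $S$ is flat, then $\Phi$ is invertible on the dense open $S[1/p]$, so the
ranks agree. Proposition \ref{fitting} gives a unique isomorphism with
$\det\Phi=a_k$. The equality $\Psi=w\Phi^{-1}=b_k\adj\Phi$ holds on $S[1/p]$,
hence on $S$. For general $S$, local bases of the $\LL_j$ exhibit $H$ as a
pullback of the tautological Raynaud group over the flat ring
\[
R=\Zq[a_j,b_j]_{j\in\ZZ/n}\big/(a_jb_j-w)_j ,
\]
and we pull the isomorphism back. A change of bases is pulled back from the
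flat ring $R[\tau_0^{\pm1},\dots,\tau_{n-1}^{\pm1}]$, where uniqueness holds.
So the local isomorphisms glue, and $G(H)$ is good.

Now let $G_1,G_2$ be $G(H)$ and $B$, in either order, and embed $H$ diagonally
in $G=G_1\times G_2$. The quotient $G/H$ is a scheme, being a torsor over $B/H$
under the affine group $G(H)$. The groups $G$ and $G/H$ are extensions of $G_1$
and $G_1/H$ by the smooth group $G_2$. This gives exact sequences
\begin{gather*}
0\to e_k\omega_{G_1/H}\to e_k\omega_{G/H}\to e_k\omega_{G_2}\to0,\\
0\to e_k\omega_{G_1}\to e_k\omega_{G}\to e_k\omega_{G_2}\to0,
\end{gather*}
and hence $\DD(G)=\DD(G_1)$. The map $\Phi$ induces the identity on the last
terms. If $\rho$ is a local splitting of the first sequence, then $\Phi\rho$
splits the second, and $\Psi\Phi\rho=w\rho$. Write $\Phi_1,\Psi_1$ for the maps
attached to $G_1$. With these splittings,
\[
\Phi=\Phi_1\oplus1,\qquad \Psi=\Psi_1\oplus w .
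\]
So the ranks agree for $G$ if and only if they agree for $G_1$, and in that
case $\adj\Phi=\adj\Phi_1\oplus\det\Phi_1$. Since $a_kb_k=w$, the equalities
\eqref{good} for $G$ and for $G_1$ are equivalent. Goodness therefore passes
from $G(H)$ to $G(H)\times B$, and from there to $B$.
\end{proof}

\subsubsection{}
To recover Lemma \ref{match}, apply Proposition \ref{anybase} to
$K_i\subset A_{i-1}$ over $Z_0$. It gives $c_{i,k}$ with $a_{i,k}=d_{i,k}$ and
$\Psi=b_{i,k}\adj\Phi$. The isogeny $\psi:A_i\to A_{i-1}$ completes
$A_{i-1}\to A_i$ to a full period of the polarized chain. The trivialization of
that chain over $Z_0$ therefore carries $\psi^*$ to the integral matrix
$p\alpha_i^{-1}$. So $\Psi$ is the restriction to $W_{i-1,k}$ of
$w\alpha_i^{-1}=\adj\alpha_i$. The block triangular form of $\alpha_i$ shows
that this restriction is $d_{i,k}^\vee\adj\Phi$. Finally, $\alpha_i$, and hence
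$\Phi$, has corank at most one at every point, so the entries of $\adj\Phi$
generate the unit ideal. It follows that $b_{i,k}=d_{i,k}^\vee$.

\end{document}
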